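\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sP}{\mathsf P}
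\newcommand{\sN}{\mathsf N}
\newcommand{\bF}{\mathbf F}
\newcommand{\Yg}{Y_{\mathrm{gen}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Laurent polynomials and the fibres of toric deformations]{Laurent polynomials and the fibres of the miniversal deformation of a Gorenstein toric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_P$ be the affine Gorenstein toric threefold of an arbitrary lattice polygon $P$. We find coordinates in which the reduced miniversal base of $(X_P,\partial X_P)$ is, up to a smooth factor, an explicit algebraic cone defined by divisibility conditions on polynomials in one variable. We then locate the non-cDV points on the generic fibre of \emph{every} one-parameter deformation. Each level set of the equation of the boundary contains at most one such point, and the number of crepant divisors centred there is the dimension of a space of Laurent polynomials with prescribed mutations. This extends a theorem of Filip, which attaches a family to a Laurent polynomial and decides whether its general fibre is smooth.
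\end{abstract}

\maketitle

\section{Introduction}

Deformations of affine Gorenstein toric threefolds are the local input for smoothing toric Fano threefolds, and mirror symmetry predicts that they are governed by Laurent polynomials. Let $X=X_P$ be the threefold given by the cone over a lattice polygon $P$. If the singularity is isolated, Altmann \cite{Alt97} described both the miniversal base and the fibres over it in terms of Minkowski summands of $P$.

For non-isolated singularities the base has infinite dimension, and Minkowski summands account only for the multiples of the Gorenstein degree \cite{Fil20}; see also \cite{Fil26}. Corti, Filip and Petracci \cite{CFP22} conjectured that the smoothing components correspond to $0$-mutable Laurent polynomials, and a logarithmic approach to this conjecture appears in \cite{Gr25}. The closest earlier result is Filip's theorem \cite[Theorem 1.1]{Fil25}. It attaches to a Laurent polynomial $f$ with Newton polygon $\Delta(f)=P$ a deformation of $(X,\partial X)$ over a smooth base $\CC[[\mathbf T_f]]$, with parameters indexed by mutations of $f$. The general fibre is smooth exactly when $f$ is $0$-mutable.

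Two questions remain. What is the whole reduced base in which these families lie? What are the singularities of a fibre that is not smooth, or not general? We answer the first question. For the second, we determine the points that are not compound du Val (cDV) and count the crepant divisors over them.

We need some notation. Let $N\cong\ZZ^2$ be the lattice of $P$, let $M$ be its dual, and let $R^*$ be the constant function $1$ on $N$. For a lattice polytope $Q$ and a primitive $c\in M$, let $s_c(Q)$ be the affine function with linear part $c$ and minimum $0$ on $Q$. Let $\ell_c(Q)$ be the lattice length of the face of $Q$ on which it vanishes. We write $\cN$ for the set of primitive inner edge normals of $P$, and put $\ell_c=\ell_c(P)$ and $\ell=\max\ell_c$.

Let $m$ be a nonconstant integral affine function, and let $d\in N$ be a primitive vector along its level lines. Following \cite{Fil25}, $f\in\CC[N]$ is \emph{$m$-mutable} if, for each $i>0$, its part on the line $m=i$ is divisible by $(1+\chi^d)^i$. The set of these $m$ is $\cM(f)$. We do not normalize the vertex coefficients. For $f\ne0$ put $n_{c,0}(f)=0$ and
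\begin{align*}
n_{c,k}(f)&=\max\{n\mid nR^*-ks_c(\Delta(f))\in\cM(f)\}&&(k\ge1),\\
\mu_{c,k}(f)&=\ell_c(\Delta(f))-n_{c,k}(f)&&(k\ge0).
\end{align*}

Our deformation parameters are $\mathbf t=\{t_{c,k,n}\mid c\in\cN,\ k\ge0,\ 1\le n\le\ell_c\}$, where $t_{c,k,n}$ has degree $nR^*-ks_c(P)$. We arrange them into polynomials
\begin{equation}\label{eq:psi}
\psi_{c,0}=u^{\ell_c}+\sum_{n=1}^{\ell_c}t_{c,0,n}u^{\ell_c-n},\qquad
\psi_{c,k}=\sum_{n=1}^{\ell_c}t_{c,k,n}u^{\ell_c-n}\quad(k\ge1).
\end{equation}
Let $Z_P$ be the set of tuples $(\psi_{c,k})_{c\in\cN,\,0\le k<\ell}$ for which there are Laurent polynomials $f_1,\dots,f_r$ with $\Delta(f_1\cdots f_r)=P$ and numbers $p_1,\dots,p_r\in\CC$ such that
\begin{equation}\label{eq:div}
\prod_i(u-p_i)^{\mu_{c,k}(f_i)}\quad\text{divides}\quad\psi_{c,k}\qquad\text{for all }c,k.
\end{equation}
We will see that $Z_P$ is a closed algebraic cone.

Now give the parameters values in a field, and let $p$ be an element of that field. At a point of the base, the numbers $\ord_p\psi_{c,0}$ are the edge lengths of a lattice polytope $P_p$, which may be a segment or a point. Let $L_p$ be the vector space of Laurent polynomials that are supported in the interior of $P_p$ and are $(nR^*-ks_c(P_p))$-mutable whenever
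\[
c\in\cN,\qquad k\ge1,\qquad n\le\ord_p\psi_{c,0}-\ord_p\psi_{c,k}.
\]
Thus $L_p=0$ if $\dim P_p<2$. Finally, let $\Bbbk$ be the completed algebraic closure of $\CC((t))$.

\begin{theorem}\label{main}
For every lattice polygon $P$, the pair $(X,\partial X)$ has a miniversal deformation over a ring $\cR=\CC[[\mathbf t]]/I$, with boundary $\{u=0\}$, such that the following hold.
\begin{enumerate}
\item The radical of $I$ is generated by the ideal of $Z_P$.
\item Let $\cR\to\CC[[t]]$ define any one-parameter deformation, and let $\cX$ be its generic fibre, an affinoid threefold over $\Bbbk$. Let $p\in\Bbbk$ with $|p|\le1$. The surface $\{u=p\}$ contains a non-cDV point of $\cX$ if and only if $L_p\ne0$. In that case the point is unique, and exactly $\dim L_p$ crepant divisors over $\cX$ have it as their centre.
\end{enumerate}
\end{theorem}

For the trivial deformation, (2) is the familiar correspondence between these divisors and the interior lattice points of $P$. The parameters $\mathbf T_f$ of \cite{Fil25} are the $t_{c,k,n}$ with $n\le n_{c,k}(f)$. Taking $r=1$ and $p_1=0$ in \eqref{eq:div} therefore gives the following.

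\begin{corollary}\label{cor:Tf}
Let $\Delta(f)=P$. The coordinate subspace $\Spec\CC[[\mathbf T_f]]$ lies in $\Spec\cR$. If none of its coordinates vanishes along an arc in it, then $\cX$ has at most one non-cDV point. The number of crepant divisors centred at points of $\cX$ is
\[
\dim\{g\in\CC[N]\mid g\text{ is supported in the interior of }P,\ \cM(g)\supseteq\cM(f)\}.
\]
\end{corollary}

Part (1) also shows how the components meet and when they are singular. Call a Laurent polynomial $f$ that is not a monomial \emph{atomic} if every $g$ with $\Delta(g)=\Delta(f)$ and $\cM(g)\supseteq\cM(f)$ is irreducible and satisfies $\cM(g)=\cM(f)$. The \emph{type} of $f$ is the family of numbers $\mu_{c,k}(f)$.

\begin{corollary}\label{cor:comp}
The irreducible components of $\Spec\cR$ correspond to the multisets of types of atomic polynomials $f_1,\dots,f_r$ with $\Delta(f_1\cdots f_r)=P$. Each component of $Z_P$ has an affine space as its normalization. It is smooth if and only if the vectors $(\ell_c(\Delta(f_i)))_{c\in\cN}$, one for each distinct type, are linearly independent.
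\end{corollary}

This corrects the description of the components conjectured in \cite[\S8]{Fil25}; see Example \ref{ex:hex}. We do not determine the nilpotents of $\cR$. Nor do we separate smooth points from cDV points, so we do not reprove Filip's smoothness criterion.

The proof runs as follows. In Section \ref{sec:prelim} we view types as curve classes on a Looijenga pair, as in \cite{CFP22}. In Section \ref{sec:inv} we construct a multiplicative basis for the invariants of its Weyl group. This idea comes from Looijenga's invariant theory \cite{Loo80} and from the characters used by Nekrasov and Pestun \cite{NP12}. In Section \ref{sec:hull} we show that the wall-crossing construction of \cite{GPS10,GHK15a} gives a miniversal deformation, on which the basis supplies the coordinates \eqref{eq:psi}. In Section \ref{sec:red} an analytic continuation argument proves (1). The result resembles the description of arcs on toric varieties in \cite{BS19}. In Section \ref{sec:fib} we prove (2) by shrinking the fibres step by step and comparing with a filtration of $L_p$. Related threefolds, built from line bundles on Looijenga pairs and from scattering diagrams, are studied in \cite{AAB24,BCL26}, and the idea of comparing compact divisors with a linear system on the mirror surface comes from that circle of work. Section \ref{sec:comp} contains the proof of Corollary \ref{cor:comp} and examples.

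\section{Preliminaries}\label{sec:prelim}

\subsection{The setup}
We put $\CC[[t_1,t_2,\dots]]=\varprojlim\CC[[t_1,\dots,t_n]]$, and homomorphisms from such rings are continuous. Fix an identification $\bigwedge^2M=\ZZ$. For $c\in M$ let $\eta(c)=-\min_Pc$ and $x_c=u^{\eta(c)}z^c\in\CC[u^{\pm1}][M]$. Then
\[
X=\Spec\bigoplus_{c\in M}\CC[u]\,x_c,\qquad\partial X=\{u=0\}.
\]
Let $\Sigma=-\Sigma$ be the set of primitive ray generators of a smooth fan refining the normal fan of $P$. Let $\bar Y$ be its toric surface, with boundary curves $\bar D_c$. On $\bar D_c$ we mark the point $o_c$ at which the toric coordinate equals $-1$.

\subsection{Looijenga pairs}
Given integers $K_c\ge0$ for $c\in\Sigma$, let $Y\to\bar Y$ be obtained by blowing up $K_c$ times the marked point on the strict transform of $\bar D_c$. The strict transform $D=\sum D_c$ of the boundary is an anticanonical cycle. Let $E_{c,j}$ be the total transform of the $j$-th exceptional curve, and let $\alpha_{c,j}$ be its strict transform. Omitting pull-backs, put
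\[
\gamma_{c,k}=\bar D_c-E_{c,1}-\dots-E_{c,k}\qquad(0\le k\le K_c).
\]
These classes generate $\Pic Y$, subject only to the toric relations among the $\gamma_{c,0}$. The number $\alpha_{c',k'}\cdot\gamma_{c,k}$ is $1$ if $(c',k')=(c,k)$, and is $0$ otherwise.

Suppose that $\Delta(f)$ is a Minkowski summand of $P$, and let $C_f\subset Y$ be the closure of the divisor of $f$ on the torus. The order along $\alpha_{c,k}$ is the monomial valuation giving weight $1$ to $1+\chi^d$ and weight $k$ to an equation of $\bar D_c$. Its value on the local equation defined by $f$ is $n_{c,k}(f)$. Hence $\mu_{c,k}$ is additive on products, and
\begin{equation}\label{eq:Cf}
C_f\cdot\gamma_{c,k}=\mu_{c,k}(f).
\end{equation}
An effective divisor is \emph{marked} if it meets $D$ only in marked points, and $f$ is marked if $C_f$ is. In that case $\mu_{c,k}(f)=0$ for $k\ge\ell$.

Polynomials with binomial coefficients along the edges, together with the $E_{c,j}$, show that
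\begin{equation}\label{eq:period}
L|_D\cong\cO_D\Big(\sum(L\cdot D_c)\,o_c\Big)\qquad\text{for all }L\in\Pic Y.
\end{equation}
A curve is \emph{interior} if it has no component in $D$. By adjunction and \eqref{eq:period}, an irreducible interior curve of negative square is either a $(-2)$-curve disjoint from $D$ or a $(-1)$-curve through a marked point. A connected negative definite configuration of interior curves that meets $D$ is therefore a chain with squares $-1,-2,\dots,-2$, and can be contracted to a smooth point. Such contractions preserve \eqref{eq:period}, and we use the definitions below for the contracted surfaces as well.

Let $\Yg$ be obtained by blowing up very general points of the $\bar D_c$ instead. It has no complete curve disjoint from $D$, and we identify $\Pic\Yg=\Pic Y$. An \emph{exceptional class} is the class of an interior $(-1)$-curve on $\Yg$. Interior $(-1)$-curves on $Y$ deform, so their classes are exceptional.

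Let $\Adm$ be the group of isometries of $\Pic Y$ that fix each $D_c$ and preserve the nef cone of $\Yg$. It permutes the exceptional classes. Let $\Pi$ be the set, possibly infinite, of interior $(-2)$-curves of $Y$. Let $W$ be generated by the reflections $\gamma\mapsto\gamma+(\gamma\cdot\alpha)\alpha$ for $\alpha\in\Pi$. A class is \emph{dominant} if it is nonnegative on $\Pi$. We use the following known results, which are collected in \cite[\S\S2--3]{Li22}.

\begin{theorem}\label{known}
\begin{enumerate}
\item Every effective class on $\Yg$ equals $\sum r_cD_c+\sum b_jE_j$, with $r_c,b_j\in\NN$ and pairwise orthogonal exceptional classes $E_j$ \cite[Proposition 1.5]{EF21}.
\item The sets of pairwise orthogonal exceptional classes form finitely many $\Adm$-orbits \cite[Corollary 9.10]{Fri15}.
\item Deformation equivalent pairs without interior $(-2)$-curves have the same nef cone. The nef cone of $Y$ is the dominant part of that of $\Yg$. The group $W$ is normal in $\Adm$, and $\Adm/W$ is isomorphic to the image of $\Aut(Y,D)$ in $\Aut(\Pic Y)$ \cite[Lemma 2.15, Theorem 5.1]{GHK15b}.
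\end{enumerate}
\end{theorem}

\begin{lemma}\label{torsion}
The group $\Adm/W$ is torsion free.
\end{lemma}
\begin{proof}
By \cite[Proposition 2.6]{GHK15b}, restriction to $D$ identifies the automorphisms of $(Y,D)$ acting trivially on $\Pic Y$ with the elements of $\Aut^0(D)$ preserving every $L|_D$. By \eqref{eq:period}, the restriction of any $\rho\in\Aut(Y,D)$ is such an element. So we may assume $\rho|_D=\mathrm{id}$ without changing $\rho^*$. If $\rho^*$ has finite order, then so does $\rho$. Its differential at a node of $D$ is trivial, hence $\rho=\mathrm{id}$.
\end{proof}

\subsection{Cones of curve classes}
Let $\Gamma\subset\Pic Y$ be the monoid of classes that are nonnegative on all interior curves of $Y$. It contains the $\gamma_{c,k}$. Its dual cone $\Gamma^\vee$ is the closed cone spanned by the interior curves. Let $\Gamma^+$ be the monoid of classes that are pseudo-effective on $\Yg$ and nonnegative on all exceptional classes.

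\begin{lemma}\label{gamma}
The monoid $\Gamma$ consists of the dominant elements of $\Gamma^+$, and $\Gamma^+=W\Gamma$.
\end{lemma}
\begin{proof}
A pseudo-effective class on $\Yg$ is pseudo-effective on $Y$. Reflect it repeatedly in elements of $\Pi$ on which it is negative. Its degree for an ample class of $Y$ drops, so we reach a dominant class $\gamma_0$, and the original class lies in $\gamma_0+\NN\Pi$.

A dominant element of $\Gamma^+$ is nonnegative on interior $(-2)$-curves, $(-1)$-curves and nef curves, so it lies in $\Gamma$. Conversely, let $\gamma\in\Gamma$. A dominant exceptional class is negative on some curve of $Y$. That curve can only be an interior $(-1)$-curve, so the two classes coincide. A dominant nef class of $\Yg$ is nef on $Y$. By the first paragraph, $\gamma$ is therefore nonnegative on all exceptional and all nef classes of $\Yg$.
\end{proof}

Zariski decompositions, written $\sP+\sN$, are always taken on $Y$.

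\begin{lemma}\label{zariski}
Let $\beta=\sP+\sN\in\Gamma^\vee$ be rational. Then $\sN$ is interior. The class $\sP$ is zero, or big, or a multiple of the fibre class $\Phi$ of a fibration, which is \emph{elliptic} $(\Phi\cdot D=0)$ or a \emph{ruling} $(\Phi\cdot D=2)$.
\end{lemma}
\begin{proof}
Suppose that $D_c$ occurs in $\sN$. Take a divisor $\gamma$ supported on $\sN$ that is negative on $D_c$ and zero on the other components. It is effective, so $\gamma\in\Gamma$. But $\beta\cdot\gamma<0$, a contradiction.

Let $L\ne0$ be integral and nef with $L^2=0$. If $L\cdot D>0$, then $h^0(L)\ge2$ by Riemann--Roch. If $L\cdot D=0$, then $h^0(L-D)-h^1(L-D)=1$. Either $h^0(L-D)\ge2$, or $h^1(L-D)=0$ and the section $1$ of $L|_D\cong\cO_D$ lifts. Again $h^0(L)\ge2$. By the Hodge index theorem, the moving part of $|L|$ is proportional to $L$, and it defines the fibration.
\end{proof}

\begin{proposition}\label{marked}
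Every integral class $\beta\in\Gamma^\vee$ is the class of a marked divisor.
\end{proposition}
\begin{proof}
The components of $\sN$ are marked. If $\sP\neq0$, some positive multiple $L$ of it is an integral nef and big class or a fibre class. In both cases $H^1(L-D)=H^1(-L)^\vee=0$, so the section given by \eqref{eq:period} lifts. Thus $m\beta\sim C$ for some $m>0$ and some marked $C$.

Increase the $K_c$ until the strict transform of $C$ misses $D$. The total transform then contains $\alpha_{c,K_c}$ with multiplicity $m\beta\cdot D_c$. Subtracting these curves, and then $\lfloor C/m\rfloor$, we may assume that $C\cap D=\emptyset$ and $\lfloor C/m\rfloor=0$. It suffices to treat this case, since marked divisors push forward to marked divisors.

Let $\tilde Y\to Y$ be the normalized cyclic cover defined by $C$. Then $\cO(-\beta)$ is a summand of the direct image of $\cO_{\tilde Y}$, and the preimage $\tilde D$ of $D$ is a union of cycles of rational curves. The map $H^1(\cO_{\tilde Y})\to H^1(\cO_{\tilde D})$ is the differential of a homomorphism $\Pic^0\tilde Y\to\Pic^0\tilde D$ from an abelian variety to a torus, so it vanishes. Hence $H^1(Y,-\beta)\to H^1(D,-\beta)$ vanishes. By Serre duality, $H^0(Y,\beta)\to H^0(D,\beta)=H^0(\cO_D)$ is surjective.
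\end{proof}

Applied to $C_f$ with $K_c\ge\ell$, this gives a marked $g$ with $\Delta(g)=\Delta(f)$ and $\mu_{c,k}(g)\le\mu_{c,k}(f)$ for all $c,k$. So we may use only marked polynomials in \eqref{eq:div}, and atomic polynomials are marked.

\section{Invariants of the Weyl group}\label{sec:inv}

\subsection{A multiplicative basis}
Let $\II$ be the ring of $W$-invariant formal sums $\sum_{\gamma\in\Gamma^+}b_\gamma q^\gamma$. The \emph{weight} of $q^\gamma$ is $(\gamma\cdot D_c)_c\in\ZZ^\Sigma$, and a series is \emph{homogeneous} if all its terms have the same weight.

For $\alpha\in\Pi$, consider the orbit of $0$ in the free group $\bigoplus_{\Pi}\ZZ$ under the maps
\[
\xi\longmapsto\xi+(\xi\cdot\alpha'+\delta_{\alpha\alpha'})\,\alpha'\qquad(\alpha'\in\Pi).
\]
Up to sign and translation, this is the Weyl orbit of a fundamental weight for the Cartan matrix $(-\alpha\cdot\alpha')$. Each of its elements is therefore reached from $0$ by steps that add positive multiples of elements of $\Pi$ \cite[\S3.12]{Kac90}. Let $S_\alpha=1+q^\alpha+\cdots$ be the sum of $q^\xi$ over the orbit, and put
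\[
\psi^\gamma=q^\gamma\prod_{\alpha\in\Pi}S_\alpha^{\,\gamma\cdot\alpha}\qquad(\gamma\in\Gamma).
\]
Only finitely many terms have bounded degree for an ample class, so this is well defined.

\begin{lemma}\label{basis}
The series $\psi^\gamma$ is a homogeneous element of $\II$, and $\psi^{\gamma+\gamma'}=\psi^\gamma\psi^{\gamma'}$. Every element of $\II$ is uniquely a sum $\sum_{\gamma\in\Gamma}b_\gamma\psi^\gamma$.
\end{lemma}
\begin{proof}
The reflection in $\alpha$ preserves $q^\gamma S_\alpha^{\gamma\cdot\alpha}$ and each $S_{\alpha'}$ with $\alpha'\ne\alpha$. So $\psi^\gamma$ is $W$-invariant. In each orbit of its exponents, an element of least degree is dominant and lies in $\gamma+\NN\Pi$, hence in $\Gamma$. Now use Lemma \ref{gamma} and induction on the degree.
\end{proof}

Discarding the terms that involve curves outside a subset $\Pi'\subset\Pi$ leaves the same expression formed with $\Pi'$. This has two consequences.
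\begin{itemize}
\item[(a)] Let $E$ be an interior $(-1)$-curve of $Y$. Discarding the terms whose exponent is positive on $E$ sends $\psi^\gamma$ to $0$ if $\gamma\cdot E>0$. Otherwise it gives the series $\psi^\gamma$ of the contracted surface.
\item[(b)] Let $C_1,\dots,C_s$ be an interior chain with squares $-1,-2,\dots,-2$ that meets $D_c$. Put $E_j=C_1+\dots+C_j$ and $\gamma=D_c+E_1+\dots+E_k$. Keeping only the roots in the chain turns $\psi^\gamma$ into $q^{D_c}$ times the $k$-th elementary symmetric function of the $q^{E_j}$.
\end{itemize}

Let $e_{c,k}$ be the $k$-th elementary symmetric function of the $q^{-E_{c,j}}$. A class is determined by its weight and its products with the $E_{c,j}$, and $W$ contains the permutations of the $E_{c,j}$ for fixed $c$. Hence homogeneous elements of $\II$ lie in $\CC[\Pic\bar Y][[e_{c,k}]]$, and their expansions in the $\psi^\gamma$ converge there. Write $\psi_{c,k}=\psi^{\gamma_{c,k}}$.

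\begin{lemma}\label{linear}
We have $\psi_{c,k}\equiv q^{\bar D_c}e_{c,k}$ modulo the square of the ideal generated by the $e_{c',k'}$ with $k'\ge1$.
\end{lemma}
\begin{proof}
By (b), the terms involving only curves contracted to $\bar Y$ add up to $q^{\bar D_c}e_{c,k}$. Any other term has exponent $\gamma_{c,k}+\xi$, where $\xi\in\NN\Pi$ has nonzero image in $\bar Y$. Then $\sum_j\xi\cdot E_{c',j}=\xi\cdot\bar D_{c'}$ is positive for at least two $c'$.
\end{proof}

In particular the $\psi_{c,0}$ are units. For $\gamma=\sum b_{c,k}\gamma_{c,k}\in\Gamma$ we obtain
\begin{equation}\label{eq:mon}
\psi^\gamma=\prod\psi_{c,k}^{\,b_{c,k}},\qquad\text{where }b_{c,k}=\gamma\cdot\alpha_{c,k}\ge0\text{ for }k\ge1.
\end{equation}

\subsection{The canonical series}
To a primitive $c\in M$ and a unit $g$ depending only on $z^c$, attach the automorphism $z^m\mapsto z^mg^{m\wedge c}$. Products of these automorphisms are taken in the counterclockwise order of the rays.

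Let $\varphi\colon M\to\Pic\bar Y$ be piecewise linear with kink $\bar D_c$ along each $c\in\Sigma$. Set $K_c=0$ and $\bar D_c=0$ for primitive $c\notin\Sigma$. By \cite[Theorem 1.4]{GPS10} there are unique series $G_c(x)=1+O(x^{-1})$ over $\CC[\Pic\bar Y][[q^{-E_{c,j}}]]$ such that the automorphisms attached to $G_c(x)\prod_j(1+q^{-E_{c,j}}x)$, with $x=q^{\varphi(c)}z^c$, have trivial product. Put
\[
\bF_c(x)=\sum_k\bF_{c,k}\,x^k=q^{\bar D_c}G_c(x)\prod_j(1+q^{-E_{c,j}}x).
\]

The broken lines of this diagram define theta functions $\vartheta_m$, $m\in M$. They form a topological basis of an algebra, which has for each $c\in\Sigma$ a chart
\begin{equation}\label{eq:chart}
yy'=x^{-\bar D_c^2}\,\bF_c(x),\qquad x\text{ invertible}.
\end{equation}
By \emph{canonical series} we mean the $\bF_{c,k}$, the structure constants of this algebra, and the coefficients of the $\vartheta_m$ in the charts. We use the following results of Gross, Hacking and Keel \cite[\S\S2, 3 and 5, especially Theorem 3.25]{GHK15a}.

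\begin{theorem}\label{ghk}
This algebra is the mirror family of $(\Yg,D)$. For $c\in\Sigma$, the series $q^{-D_c}x^{-K_c}\bF_c$ is the function on the ray $c$ of the canonical scattering diagram; for other $c$ that function is $\bF_c$. In particular, these functions, the structure constants and the chart expansions can be computed from any toric model of any toric blow-up of $\Yg$, by pushing forward exponents. Their exponents are effective, and the construction is homogeneous when $\vartheta_c$ has the $c$-th unit vector as its weight.

Setting $q^\gamma=0$ for all $\gamma\ne0$ gives the \emph{vertex}: the union of the coordinate planes in $\Spec\CC[\vartheta_c\mid c\in\Sigma]$ belonging to adjacent pairs of rays. On it, $y,x,y'$ become the $\vartheta$'s of three consecutive rays.
\end{theorem}

\begin{proposition}\label{canon}
The canonical series are $\Adm$-invariant homogeneous elements of $\II$. Discarding the terms whose exponent is positive on an exceptional class gives the canonical series of the contracted pair. For $c\in\Sigma$,
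\begin{equation}\label{eq:prod}
\bF_c=q^{D_c}x^{K_c}\prod_E\big(1+q^Ex^{-1}\big)\cdot\exp\Big(\sum_\gamma b_\gamma q^\gamma x^{-\gamma\cdot D_c}\Big).
\end{equation}
Here $E$ runs over the exceptional classes with $E\cdot D_c=1$, and $\gamma$ runs over nef classes of $\Yg$ with $\gamma\cdot D_c>0$.
\end{proposition}
\begin{proof}
An element of $\Adm$ carries our toric model to another one of the same shape. This gives the invariance. Every exceptional curve $E$ is contracted by some toric model: contract it and apply \cite[Proposition 1.3]{GHK15a}. In that model the canonical series involve only nonnegative powers of $q^{-E}$, so their exponents are nonnegative on $E$. Setting $q^{-E}=0$ gives the diagram of the contracted pair.

The same model shows that the terms of $\log(q^{-D_c}x^{-K_c}\bF_c)$ whose exponent is negative on $E$ add up to $(E\cdot D_c)\log(1+q^Ex^{-1})$. All remaining exponents are nonnegative on the exceptional classes and on the components of $D$. They are nef by Theorem \ref{known}(1).
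\end{proof}

\begin{lemma}\label{leading}
Let $\lambda=\sP+\sN\in\Gamma^\vee$ be rational with $\sP\ne0$, and let $c\in\Sigma$. Every $\psi^\gamma$ occurring in a coefficient of $\bF_c$ satisfies $\lambda\cdot\gamma\ge\sP\cdot D_c$. If $\sP$ is big or $\sP\cdot D_c=0$, then some coefficient contains exactly one $\psi^\gamma$ for which equality holds, and $\sN\cdot\gamma=0$.
\end{lemma}
\begin{proof}
The inequality holds because $\gamma\in\Gamma$ and $\gamma-D_c$ is effective. Under the further hypothesis, the nef classes in \eqref{eq:prod} are positive on $\sP$ by the Hodge index theorem. The connected configuration of interior curves orthogonal to $\sP$ that meets $D_c$ is negative definite, so it is a chain, possibly empty.

By \eqref{eq:prod} and (b), each class $\gamma=D_c+E_1+\dots+E_k$ of this chain gives a coefficient of $\bF_c$ that agrees with $\psi^\gamma$ up to terms of larger degree on $\sP$. Take $k$ maximal such that $C_1,\dots,C_k$ all occur in $\sN$. Then $\sN\cdot\gamma=0$.
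\end{proof}

\section{Constructing the miniversal deformation}\label{sec:hull}

\subsection{Wall functions}
Let $R$ be a local Artinian $\CC$-algebra with residue field $\CC$ and maximal ideal $\mathfrak m$.

\begin{definition}
Let $\cW(R)$ be the set of families $F_c=\sum F_{c,k}x^k\in R[u][x^{\pm1}]$, indexed by the primitive $c\in M$, with the following properties.
\begin{itemize}
\item $F_c\equiv u^{\ell_c}$ modulo $\mathfrak m$, and $F_c=1$ for almost all $c$.
\item For $c\notin\Sigma$, the polynomial $F_c-1$ involves only negative powers of $x$.
\item The automorphisms $\theta_c$ attached to $u^{-\ell_c}F_c(x_c)$ have trivial product.
\end{itemize}
\end{definition}

There is a unique factorization $F_c=H_cG_c$ with $H_c=\sum_{k\ge0}H_{c,k}x^k\in R[u^{\pm1}][x]$ and $G_c\in1+x^{-1}\mathfrak m[u^{\pm1},x^{-1}]$. The factors $u^{-\ell_c}H_{c,0}$ act by translations of the torus, and the other factors lie in a normal subgroup complementary to the translations. Move the translations to one side. The last condition then says that
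\begin{equation}\label{eq:rel}
\prod_{c\in\Sigma}H_{c,0}^{\langle c,n\rangle}=1\qquad(n\in N)
\end{equation}
and that each $F_c$ is the value of $\bF_c$ under the substitution $q^{\bar D_c}e_{c,k}\mapsto H_{c,k}$. Here we take any $K_c\ge\deg_xH_c$.

Thus a point of $\cW(R)$ is a family $H_c\equiv u^{\ell_c}$ satisfying \eqref{eq:rel} for which all $\bF_{c,k}$ take values in $R[u]$. The same substitution gives values $\psi^\gamma\in R[u^{\pm1}]$, independent of the $K_c$ by (a). By Lemma \ref{linear} and induction on the length of $R$, the map $(H_{c,k})\mapsto(\psi_{c,k})$ is a bijection on the set of families satisfying the congruence and \eqref{eq:rel}. Let $\cS\subset\cW$ be the closed subfunctor on which, for all $c\in\Sigma$ and $k\geq0$,
\[
\psi_{c,k}-\delta_{k0}u^{\ell_c}\quad\text{involves only powers }u^j\text{ with }j<\ell_c.
\]

\subsection{Versality}
Let $X^\circ$ be the complement of the fixed point of $X$. It is covered by the toric charts $U_c$, $c\in\cN$. Those of adjacent edges meet in the chart $U_v$ of the common vertex, and all other overlaps are the torus.

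Given $F\in\cW(R)$, refine the fan to a smooth one containing all rays with $F_c\ne1$. Attach a copy of $R[u^{\pm1}][M]$ to each maximal cone, and identify the copies by the $\theta_c$. On the normal cone of $v$ these identifications preserve the subring $R\otimes\cO(U_v)$, because $F_c$ is a unit when $\ell_c=0$. For $c\in\cN$, the monomials $y,y'$ of the two neighbouring rays, taken on their respective sides, satisfy $yy'=x_c^bF_c(x_c)$ for some $b\in\ZZ$. This equation deforms $U_c$, and its localizations at $y$ and $y'$ are the two vertex rings.

We have thus glued a deformation of $X^\circ$ with a function $u$. Since $X$ has depth three at the fixed point, deformations of $X^\circ$ and of $X$ are the same \cite{Sch71}. We obtain a map $\cW\to\Def(X,u)$. The values of the theta functions lie in all vertex rings, so they are global functions lifting the $x_m$. They form an $R[u]$-basis. Our deformation is therefore the specialization of the algebra in Theorem \ref{ghk}.

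\begin{proposition}\label{hull}
The maps from $\cW$ and $\cS$ to $\Def(X,u)$ are smooth, and the second is bijective on tangent spaces. The family over $\cS$ is miniversal for $(X,\partial X)$.
\end{proposition}
\begin{proof}
The sheaf of derivations killing $u$ is $N\otimes\cO_X$, and $H^1(X^\circ,\cO)=0$. Let $R'\to R$ be a small extension with kernel $\CC\epsilon$. Let $F\in\cW(R)$, and let $X'$ lift its deformation. The charts are hypersurfaces with $T^1_{U_c/\CC[u]}=\CC[u,x^{\pm1}]/(u^{\ell_c})$. So we can choose lifts $F'_c$ whose charts are isomorphic to those of $X'$ as liftings.

The product of the $\theta'_c$ is $1+\epsilon\xi$ for a derivation $\xi$ preserving the logarithmic $2$-form. The gluing maps of $X'$ differ from ours by derivations of the $U_v$, and they satisfy the cocycle condition. Hence $\xi\in\sum_vN\otimes\cO(U_v)$.

A term of $\xi$ of nonzero $M$-degree thus has coefficient $u^jx_c^{-k}$ with $c$ primitive, $k>0$ and $j\ge0$, and its direction lies in $c^\perp$. We cancel it by multiplying $F'_c$ by $1+a\epsilon u^jx^{-k}$ for a suitable $a\in\CC$. A term of $M$-degree zero has coefficient $u^j$ with $j\ge0$, and we cancel it using two adjacent rays of $\Sigma$. Multiplication by these units does not change the liftings of the charts. Now $F'\in\cW(R')$, and its deformation is isomorphic to $X'$ because $H^1(X^\circ,N\otimes\cO)=0$.

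Suppose that $F\in\cS(R)$, and let $\epsilon u^{\ell_c}g_{c,k}(u)$ be the forbidden part of $\psi'_{c,k}$. Relation \eqref{eq:rel} for the $\psi'_{c,0}$ gives $\sum g_{c,0}\,c=0$. Multiply $F'_c$ by $1-\epsilon\sum_{k\ge0}g_{c,k}x_c^k$, and $F'_{-c}$ by $1-\epsilon\sum_{k\ge1}g_{c,k}x_c^k$. This is allowed because $x_cx_{-c}$ is a positive power of $u$. The product stays trivial, the lifting is unchanged, and the result lies in $\cS(R')$.

If a tangent vector of $\cS$ gives the trivial deformation, then $u^{\ell_c}$ divides $F_c$. This forces $H_c=u^{\ell_c}$, so the vector is zero. Finally, $\Def(X,u)\to\Def(X,\partial X)$ is smooth because $\partial X$ is a principal Cartier divisor. It is bijective on tangent spaces because some derivation sends $u$ to $u$.
\end{proof}

Let $\cR$ pro-represent $\cS$, and let $t_{c,k,n}\in\cR$ be the coefficient of $u^{\ell_c-n}$ in $\psi_{c,k}$. These functions separate tangent vectors, so $\cR=\CC[[\mathbf t]]/I$. For now, $\psi_{c,k}$ may also contain negative powers of $u$.

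\subsection{The families of Laurent polynomials}
Let $f_1,\dots,f_r$ be marked, with product $f$ and $\Delta(f)=P$. Put $g_{c,0}=1$. For $k\ge1$ let $g_{c,k}$ be a polynomial of degree less than $n_{c,k}(f)$ with indeterminate coefficients. Consider
\begin{equation}\label{eq:param}
\psi_{c,k}=g_{c,k}(u)\prod_i(u-p_i)^{\mu_{c,k}(f_i)}\qquad(c\in\cN).
\end{equation}

\begin{proposition}\label{lower}
The set $Z_P$ is a closed algebraic cone, and $I$ is contained in the ideal that its equations generate in $\CC[[\mathbf t]]$.
\end{proposition}
\begin{proof}
Work over an Artinian quotient of the power series ring in the $p_i$ and the coefficients of the $g_{c,k}$. Take $K_c=0$ and $\psi_{c,0}=1$ for $c\notin\cN$. Then \eqref{eq:param} comes from a unique family $H$. By \eqref{eq:Cf} and \eqref{eq:mon},
\[
\psi^\gamma=\prod_i(u-p_i)^{C_{f_i}\cdot\gamma}\prod_{c,\,k\ge1}g_{c,k}^{\,\alpha_{c,k}\cdot\gamma}
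\]
is a polynomial for each $\gamma\in\Gamma$. By Lemma \ref{basis} and Proposition \ref{canon}, so is each $F_{c,k}$. Thus \eqref{eq:param} is a point of $\cS$.

For $k\ge\ell$ the polynomial $\psi_{c,k}=g_{c,k}$ is unconstrained. Omit the $f_i$ that are monomials. For $k<\ell$, formula \eqref{eq:param} then defines a map of affine spaces that is homogeneous for positive weights and sends only $0$ to $0$. So it is finite. There are finitely many such maps, and $Z_P$ is the union of their images. The completed local ring of $Z_P$ at $0$ embeds in the product of the completed local rings of their sources. This proves the inclusion.
\end{proof}

\section{The reduced base space}\label{sec:red}

We now show that the polar parts of the $\psi^\gamma$ vanish on the reduced base. The difficulty is that the wall functions are invariant under $\Adm$, whereas the $\psi^\gamma$ are invariant only under $W$.

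Fix $c_0\in\Sigma$ and $k_0<\min(0,\bar D_{c_0}^2)$, and put $\delta=\bF_{c_0,k_0}$. By homogeneity, each exponent $\gamma$ of $\delta$ is nonnegative on every $D_c$ and positive on $D_{c_0}$. It is therefore nef on $\Yg$. It is also big, since $\gamma-D_{c_0}$ is effective.

\subsection{Analytic continuation}
We use Berkovich spaces \cite{Ber90} over $\Bbbk$, with $\val t=1$.

\begin{proposition}\label{cont}
Let $F$ be a $\CC[[t]]$-point of $\cW$ such that each $H_c$ is a polynomial in $x$ and the value of $\delta$ is nonzero. Then no $\psi^\gamma$ contains a negative power of $u$.
\end{proposition}
\begin{proof}
By (a) we may take $K_c=\deg_xH_c$. Let $\DD$ be the closed unit disc with coordinate $u$, and let $\zeta$ be its Gauss point. The $F_{c,k}$ are analytic on $\DD$, whereas the $H_{c,k}$ and the $\psi^\gamma$ are given on $|u|=1$. Factoring the $H_c$ at $\zeta$ assigns values to the $q^{-E_{c,j}}$. Together with the $H_{c,0}$, this defines a point $\phi_0$ of $T=\Hom(\Pic Y,\mathbb G_m)$ over an extension of the residue field of $\zeta$.

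For $\phi\in T^{\mathrm{an}}$ define the real class $\lambda(\phi)$ by $\lambda(\phi)\cdot\gamma=\val q^\gamma(\phi)$. Choose positive integers $a_c$ with $\bar A=\sum a_c\bar D_c$ ample, and multiply the value of each $q^\gamma$ by $t^{\epsilon\sum a_cD_c\cdot\gamma}$. This multiplies each homogeneous series by a constant. For small rational $\epsilon>0$ we obtain
\[
\val F_{c,k}\ge\epsilon\text{ on }\DD\quad(c\in\Sigma),\qquad
\lambda(\phi_0)=\epsilon\bar A+\sum\epsilon_{c,j}E_{c,j}\quad(\epsilon_{c,j}>0).
\]

\emph{Step 1: the domain.} Let $\Omega\subset T^{\mathrm{an}}$ be the open set on which $\lambda=\lambda(\phi)$ is big on $\Yg$. Write $\lambda$ as the sum of an ample class and an effective class. We see that homogeneous elements of $\II$ converge on $\Omega$, and that \eqref{eq:prod} converges for $|x|\ge1$. Its exponential factor is a unit of absolute value one there.

The exceptional classes $E$ with $\lambda\cdot E<0$ are pairwise orthogonal, because the sum of two exceptional curves that meet is nef. Let $\lambda^+=\lambda+\sum(\lambda\cdot E)E$, summed over these $E$. This class is big and, for the same reason, nonnegative on all exceptional classes. By \eqref{eq:prod},
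\begin{equation}\label{eq:gauss}
\min_k\val\bF_{c,k}(\phi)=\lambda^+\cdot D_c.
\end{equation}

The group $\Adm$ acts properly on the big cone, since this is an open convex cone without lines. So it acts properly on $\Omega$, and the analytic quotients $\Omega/W$ and $\Omega/\Adm$ exist. By Lemma \ref{torsion} all stabilizers lie in $W$. Hence $\Omega/W\to\Omega/\Adm$ is a topological covering and a local isomorphism.

Let $\DD^\circ\subset\DD$ be the complement of the finitely many zeros of $F_{c_0,k_0}\prod_{c\in\Sigma} F_{c,K_c}$. Let $V\subset\DD^\circ\times\Omega/\Adm$ be the reduced analytic set defined by
\[
\bF_{c,k}(\phi)=F_{c,k}(u)\qquad(c\in\Sigma,\ k\in\ZZ).
\]
On $V$ we have $\lambda^+\cdot D_c\ge\epsilon$ by \eqref{eq:gauss}, so $\lambda^+$ is nef. Consequently
\begin{equation}\label{eq:bound}
\lambda\cdot\gamma\ge\lambda^+\cdot\gamma\ge0\qquad(\gamma\in\Gamma^+).
\end{equation}

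\emph{Step 2: the map $V\to\DD^\circ$ is proper.} It is separated and without boundary, so we need only show that compact sets have compact preimages. Over a compact set there is a constant $a$ with $\val\delta\le a$ and $\lambda\cdot D_c\le a$. Some exponent $\gamma$ of $\delta$ then has $\lambda^+\cdot\gamma\le a$.

Write $\gamma=\sum r_cD_c+\sum b_jE_j$ as in Theorem \ref{known}(1). We have $\epsilon\sum r_c\le a$, and $b_j\le\max r_c$ because $\gamma\cdot E_j\ge0$. By Theorem \ref{known}(2), an element of $\Adm$ moves $\gamma$ into a fixed finite set. Since $\gamma$ is nef and big, $\lambda^+$ then lies in a fixed compact set of nef classes $\nu$ with all $\nu\cdot D_c\ge\epsilon$.

These classes are big. Indeed, Theorem \ref{known}(1) gives a constant $b>0$ such that
\[
\nu^2\ge b\,(\nu\cdot D)\min_c\nu\cdot D_c
\]
for integral nef $\nu$, and hence for all nef $\nu$. Only finitely many exceptional classes are orthogonal to members of a compact set of classes of positive square. The coefficients of $\lambda-\lambda^+$ lie in $[0,a]$. So $\lambda$ lies in a fixed compact subset of the big cone.

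\emph{Step 3: the geometric fibre over $\zeta$ is the point $\phi_0$.} Let $\phi$ be in this fibre. By \eqref{eq:prod}, the zeros of $F_c(\zeta)$ with $|x|>1$ are the numbers $-q^E(\phi)$ with $E\cdot D_c=1$ and $\lambda(\phi)\cdot E<0$. Comparing with $\phi_0$, we find exactly $K_c$ such classes $E'_{c,j}$, and we can number them so that $q^{E'_{c,j}}(\phi)=q^{E_{c,j}}(\phi_0)$.

Contracting the disjoint curves $E'_{c,j}$ gives a pair with the boundary self-intersections of $\bar Y$. It is therefore toric, with the same fan. By Theorem \ref{known}(3), the isometry that fixes the $D_c$ and sends $E_{c,j}$ to $E'_{c,j}$ lies in $\Adm$. Since $q^{D_c}=\bF_{c,K_c}$, it carries $\phi_0$ to $\phi$.

\emph{Step 4: conclusion.} The irreducible component of $V$ through the point over $\zeta$ is a curve. By Steps 2 and 3 it is finite of degree one over $\DD^\circ$, so it is the graph of a map $\DD^\circ\to\Omega/\Adm$. The space $\DD^\circ$ is simply connected \cite[\S4.2]{Ber90}. The map therefore has a lift to $\Omega/W$ that sends $\zeta$ to $\phi_0$.

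Pull back $\psi^\gamma$ along this lift. The result is bounded by \eqref{eq:bound}, so it extends analytically to $\DD$. It agrees at $\zeta$ with the given Laurent series $\psi^\gamma$, and the two are therefore equal.
\end{proof}

\subsection{Infinitely many parameters}
The next lemma removes the hypotheses of Proposition \ref{cont}. It is a formal analogue of Ramis' theory of analytic sets of finite definition \cite{Ram70}.

\begin{lemma}\label{null}
Let $\fp\subset\Lambda=\CC[[t_1,t_2,\dots]]$ be a prime minimal over an ideal with $r$ generators. Then $\fp$ contains no regular sequence of length greater than $r$. For each $g\notin\fp$ there is a homomorphism $\Lambda\to\CC[[t]]$ that kills $\fp$ and almost all $t_i$, but does not kill $g$.
\end{lemma}
\begin{proof}
In $\Lambda_\fp$, suitable powers of a regular sequence of length $s$ in $\fp$ form a regular sequence in the given ideal. The Koszul cohomology of the $r$ generators then vanishes in degrees below $s$. It does not vanish in degree $r$, so $s\le r$.

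Put $\Lambda_i=\CC[[t_{i+1},t_{i+2},\dots]]$. If $\fp\cap\Lambda_{i-1}\neq0$, then after a linear change of finitely many variables, $\fp$ contains a Weierstrass polynomial $w_i\in\Lambda_i[t_i]$. Weierstrass preparation and division hold here by passage to the limit. The $w_i$ form a regular sequence. So the process stops, and $\Lambda_s\subset\Lambda/\fp$ is a finite extension for some $s$.

Some multiple of $g$ in $\Lambda/\fp$ is a nonzero $h\in\Lambda_s$. Choose $n$ large, with $h$ outside the kernel of $\Lambda_s\to\CC[[t_{s+1},\dots,t_n]]$. Take a prime $\mathfrak q\supset\fp$ lying over this kernel. Then $g\notin\mathfrak q$. Division by the $w_i$ shows that $\Lambda/\mathfrak q$ is a quotient of $\CC[[t_1,\dots,t_n]]$. Now apply curve selection.
\end{proof}

\begin{proposition}\label{nilp}
For every choice of the $K_c$ and every $\gamma\in\Gamma$, the coefficients of negative powers of $u$ in $\psi^\gamma$ are nilpotent on $\cW$, and hence in $\cR$.
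\end{proposition}
\begin{proof}
The tangent space of $\cW$ is given by the equations
\begin{equation}\label{eq:tangent}
\sum_{c\in\Sigma}u^{-\ell_c}\dot F_{c,0}\,c=0,\qquad
\dot F_{-c,-k}=u^{\ell_{-c}-\ell_c+k(\eta(c)+\eta(-c))}\dot F_{c,k}\quad(k\ge1).
\end{equation}
Take as coordinates the coefficients of the $F_{c,k}-\delta_{k0}u^{\ell_c}$ with $c\in\Sigma$ and $k\ge0$, omitting $k=0$ for two adjacent rays. By \eqref{eq:tangent}, they embed the tangent space with finite codimension. Since $\cW\to\Def X$ is smooth, $T^2_X$ is an obstruction space for $\cW$. It has finite dimension because $X^\circ$ is locally a hypersurface. So $\cW$ is pro-represented by the quotient of a ring $\Lambda$ by a finitely generated ideal.

Let $\fp$ be a minimal prime of this ideal. By \eqref{eq:tangent}, infinitely many coefficients of $F_{c_0,k_0}$ have independent differentials. By Lemma \ref{null}, one of them, say $b$, lies outside $\fp$. Suppose that a polar coefficient $a$ of $\psi^\gamma$ also lies outside $\fp$. Then Lemma \ref{null}, applied to $ab$, gives an arc contradicting Proposition \ref{cont}.
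\end{proof}

Consider a point of $\Spec\cR$ with values in an algebraically closed field. All $\psi^\gamma$ are now polynomials. Let $J$ be the set of curves $\alpha_{c,k}$ with $\psi_{c,k}=0$.

\begin{lemma}\label{local}
For each $p$ there is an integral class $\beta_p\in\Gamma^\vee$ such that $\beta_p\cdot\gamma_{c,k}=\ord_p\psi_{c,k}$ whenever $\psi_{c,k}\ne0$. We may take $\beta_p=\beta^*+\sum_{\alpha\in J}b_\alpha\alpha$, with $\beta^*$ orthogonal to $J$ and the $b_\alpha$ positive and arbitrarily large.
\end{lemma}
\begin{proof}
The $\psi_{c,0}$ satisfy \eqref{eq:rel}, so some integral $\beta$ has the prescribed products. Let a star denote orthogonal projection away from the negative definite set $J$. For $\gamma\in\Gamma$, the class $\gamma^*-\gamma$ is a nonnegative combination of $J$. So a multiple of $\gamma^*$ lies in $\Gamma$, and \eqref{eq:mon} gives $\beta^*\cdot\gamma=\beta\cdot\gamma^*\ge0$. Now add large multiples of the curves of $J$ to $\beta$.
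\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
At a point as above, take $K_c=\ell$ for $c\in\cN$ and $K_c=0$ otherwise. By Proposition \ref{marked}, $\beta_p$ is the sum of $C_{f_p}$, for a marked polynomial $f_p$, and a nonnegative combination of the $\alpha_{c,k}$. Hence $\mu_{c,k}(f_p)\le\ord_p\psi_{c,k}$, with equality for $k=0$.

The polygons $\Delta(f_p)$, for $p$ among the roots of the $\psi_{c,0}$, therefore add up to a translate of $P$, and \eqref{eq:div} holds. So every prime containing $I$ contains the ideal of $Z_P$. The extension of this ideal to $\CC[[\mathbf t]]$ is radical, and it contains $I$ by Proposition \ref{lower}.
\end{proof}

\section{The singularities of the fibres}\label{sec:fib}

Fix $\cR\to\CC[[t]]$, with generic fibre $\cX$, and put $\cX_p=\{u=p\}$. We apply the following standard facts to completed local rings; see \cite[Chapter 5]{KM98} and \cite{Kol13}. Gorenstein canonical and Gorenstein semi-log canonical singularities are stable under deformation. Thus $\cX$ is canonical, and $(\cX,\cX_p)$ is log canonical (lc) by inversion of adjunction. A point of $\cX$ fails to be cDV exactly when it is the centre of a crepant divisor.

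The crepant divisors centred in $\cX_p$ are the lc places of $(\cX,\cX_p)$ that have value group $\ZZ$ when normalized by $v(u-p)=1$. We call these places \emph{integral}. Call a point of a surface \emph{bad} if it is not smooth, du Val or a normal crossing of two branches. A closed point that is an lc centre is bad.

The charts of Section \ref{sec:hull} contain no bad points. So a bad point satisfies $|u|<1$ and $|\vartheta_c|<1$ for all $c$. For $|p|=1$ we also have $L_p=0$, and we now assume $|p|<1$.

\subsection{Two classes attached to a fibre}
Choose $K_c$ so that $\psi_{c,K_c}\ne0$ and every ratio $\psi_{c,k}/\psi_{c,K_c}$ is regular at $p$, with absolute value at most one there. This is possible because $\psi_{c,k}\to0$. Let $\beta=\beta_p$ be as in Lemma \ref{local}, with large $b_\alpha$. The mutability conditions for $k>K_c$ follow from those for $k\le K_c$, so
\begin{equation}\label{eq:Lp}
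L_p=H^0(Y,\beta-D).
\end{equation}
The set $J$ now consists of $(-2)$-curves. By the negativity lemma, it occurs in the negative part of every class in $\Gamma^\vee$ that differs from $\beta$ by a combination of the $D_c$. Hence $\ord_p\psi^\gamma\ge\beta\cdot\gamma$ is an equality whenever $\gamma$ is orthogonal to such a negative part.

For $k\ge1$, let $\epsilon_{c,k}>0$ be the Gauss valuation of $\psi_{c,k}$, or $1$ if $\psi_{c,k}=0$. Put
\[
\lambda_p=\beta+\sum\epsilon_{c,k}\alpha_{c,k}+\sum_{p'\ne p}\val(p-p')\,\beta_{p'},
\]
where $p'$ runs over the zeros in $\DD$ of the nonzero $\psi_{c,k}$ with $k\le K_c$. This class lies in $\Gamma^\vee$. It is big, because its image on $\bar Y$ is big and all $\epsilon_{c,k}$ are positive. If $\ord_p\psi^\gamma=\beta\cdot\gamma$, the leading coefficient of $\psi^\gamma$ at $p$ has valuation $(\lambda_p-\beta)\cdot\gamma$.

\subsection{Shrinking a fibre}
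We specialize the algebra of Theorem \ref{ghk} by multiplicative substitutions $\psi^\gamma\mapsto\sigma(\gamma)$ in a valued field $\KK$. We say that $\lambda$ \emph{bounds} $\sigma$ if $\val\sigma(\gamma)\ge\lambda\cdot\gamma$ on $\Gamma$. There are two main cases.
\begin{itemize}
\item $\KK=\Bbbk$ and $\sigma(\gamma)=\psi^\gamma(p)$. This gives $\cX_p$, and every class $\lambda_p+n\beta$ with $n\ge0$ is a bound.
\item $\KK$ is the completed algebraic closure of $\Bbbk((u-p))$, valued by $\ord_p$, and $\sigma(\gamma)=\psi^\gamma$. Then $\beta$ is a bound. Homogeneous series are summed $t$-adically, which preserves lower bounds on $\ord_p$.
\end{itemize}

Let $\lambda\in\Gamma^\vee$ bound $\sigma$. Let $B=\sum r_cD_c$ have positive rational coefficients, and suppose that $\lambda-B\in\Gamma^\vee$. Divide each $\vartheta_c$ by a scalar of valuation $r_c$. By homogeneity, this replaces $\sigma$ by a substitution bounded by $\lambda-B$. We obtain a flat formal model $\fX_B$ over the valuation ring.

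The monomials in the $\vartheta$'s of two adjacent rays form a basis of the algebra, related to the theta basis by homogeneous elements of $\II$. So the generic fibre of $\fX_B$ is the domain $\{\val\vartheta_c\ge r_c\text{ for all }c\}$. The reduction of $\fX_B$ involves only those $\gamma$ with $(\lambda-B)\cdot\gamma=0$.

The relative dualizing sheaf has a generator of weight zero, which is therefore the same for all $B$. To see this, lift a homogeneous free resolution of the vertex and a linear contracting homotopy of it. All entries are homogeneous, so they specialize to $\fX_B$.

The parameters with $k>K_c$ do not affect any reduction. Indeed, a series $\psi^\gamma$ on a higher blow-up is the series of the push-forward of $\gamma$ times a monomial in the ratios $\psi_{c,k}/\psi_{c,K_c}$. After rescaling, such a ratio has valuation at least $(k-K_c)r_c>0$. For the same reason these parameters do not affect the leading terms in Lemma \ref{leading}.

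\begin{lemma}\label{models}
\begin{enumerate}
\item If $\lambda-B$ lies in the interior of $\Gamma^\vee$, then $\fX_B$ reduces to the vertex and has the charts \eqref{eq:chart}. Every bad point of its generic fibre satisfies $\val\vartheta_c>r_c$ for all $c$.
\item Let $\lambda$ be big, and let $\lambda-B\equiv\sN$ be effective, interior and negative definite. Suppose that $\val\sigma(\gamma)=\lambda\cdot\gamma$ whenever $\sN\cdot\gamma=0$. Then the reduction of $\fX_B$ is irreducible, with at worst du Val singularities.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the rescaled valuations are bounded below by a positive multiple of the degree of $\gamma$. So the chart expansions converge and all terms with $\gamma\ne0$ reduce to zero. Away from its origin the vertex has only smooth and normal crossing points, and these cannot be reductions of bad points.

In (2), let $\pi\colon Y\to Y'$ contract the chains of $\sN$ that meet $D$, and let $D'=\pi(D)$. By (a) and Proposition \ref{canon}, the reduction is the algebra of $Y'$ at a substitution $\bar\sigma$. We have $\bar\sigma(D'_c)\ne0$, since $\sN\cdot\pi^*D'_c=0$.

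The big class $\pi_*\lambda$ is supported on $D'$ and on a disjoint negative definite configuration. So $D'$ is not negative semidefinite, and it supports an effective divisor that is ample on the generic pair \cite[Lemma 6.9]{GHK15a}. For $Y'$, the group $W$ is therefore finite and homogeneous series are finite sums. Thus $\bar\sigma$ is a point of $\Spec\CC[\Gamma^+]^W$, and it lifts to $\Spec\CC[\Gamma^+]$. The lift is nonzero on an ample class, so it lies in the torus. For a pair whose boundary is not negative semidefinite, the fibres of the mirror family over the torus are rational surfaces with at worst du Val singularities, by Lai and Zhou \cite[\S1.1]{LZ22}.
\end{proof}

\begin{lemma}\label{path}
Let $\lambda\in\Gamma^\vee$ be rational and big. There is a rational piecewise linear path $B_\tau=\sum r_c(\tau)D_c$, $0\le\tau\le1$, with the following properties. Each $r_c$ increases strictly from $0$. For $0<\tau<1$, the class $\lambda-B_\tau$ lies in the interior of $\Gamma^\vee$. The class $\lambda-B_1$ is represented by an effective, interior, negative definite divisor.
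\end{lemma}
\begin{proof}
By Kodaira's lemma, $\lambda$ is the sum of an ample class, an interior effective divisor, and a divisor $B'$ with positive coefficients on all $D_c$. So $\lambda'=\lambda-B'$ lies in the interior of $\Gamma^\vee$.

Let $s>0$ be maximal such that $\lambda'-sD=\sP+\sN$ is pseudo-effective. Then $\sP^2=0$. If $\sP\ne0$, then $sD\cdot\sP=\lambda'\cdot\sP>0$. By the cone theorem, $\sP$ is then a multiple of the fibre of a ruling. Since $D$ has more than two components, we can represent $\sP$ by a multiple of a fibre containing one of them.

In both cases $\lambda'-sD$ is orthogonal to a nonzero rational nef class, so $s$ is rational. Removing the components of $D$ from $\sP+\sN$ leaves a negative definite divisor. Join $\lambda$ to $\lambda'$, and $\lambda'$ to this divisor, by segments.
\end{proof}

\begin{lemma}\label{nobad}
Let $\lambda\in\Gamma^\vee$ be rational and big, and let $\sN_0$ be effective, interior and negative definite. Suppose that $\sigma\colon\Gamma\to\Bbbk$ vanishes when $\sN_0\cdot\gamma>0$, and has valuation $\lambda\cdot\gamma$ otherwise. Then the surface of $\sigma$ has no bad point with all $|\vartheta_c|<1$.
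\end{lemma}
\begin{proof}
Add to $\lambda$ an effective divisor supported on $\sN_0$, so that $\lambda$ becomes negative on each component of $\sN_0$. The hypotheses still hold. For a path as in Lemma \ref{path}, the support of $\lambda-B_1$ contains that of $\sN_0$. A bad point lies in the domain of $\fX_{B_\tau}$ for small $\tau$. By Lemma \ref{models}(1) it stays there up to $\tau=1$. This contradicts Lemma \ref{models}(2).
\end{proof}

\subsection{Locating the non-cDV points}
Write $\beta=\sP+\sN$.

\begin{proposition}\label{locate}
If $\sP$ is zero or defines a ruling, then $L_p=0$ and $\cX$ is cDV along $\cX_p$. If $\sP$ is big or elliptic, then the origin $\{\vartheta_m=0\text{ for }m\ne0\}$ is a point of $\cX_p$, and no other point of $\cX_p$ is bad.
\end{proposition}
\begin{proof}
If $\sP=0$, the only member of $|\beta|$ is interior. So $L_p=0$, and Lemma \ref{nobad} applies.

Let $\sP$ be big or elliptic. Then $\beta-B\in\Gamma^\vee$ for some $B$ with positive coefficients; in the elliptic case, use the fibre containing $D$. For $m,m'\ne0$, the exponents in the constant term of $\vartheta_m\vartheta_{m'}$ are positive on $B$, hence on $\beta$. So the origin is a point of $\cX_p$. Take a path $B_\tau$ for $\lambda_p$ and a small $\tau>0$. Lemma \ref{models}(1) applies to the bound $\lambda_p+n\beta$ and the divisor $B_\tau+nB$ for all rational $n\ge0$. A bad point must lie in all these domains, so it is the origin.

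Finally, let $\sP$ define a ruling with fibre $\Phi$. Then $\Phi\cdot(\beta-D)<0$, so $L_p=0$. Also $\Phi\in\Gamma$ and $\psi^\Phi(p)\ne0$. Suppose that $\xi\in\cX_p$ is a non-cDV point. After a finite extension of $\CC((t))$, choose a function $g$ that vanishes at $\xi$ but on no singular curve of $\cX_p$. By Bertini's theorem for pencils, the surface $\{u+ag=p\}$ is normal for all but finitely many $a$. By Proposition \ref{hull}, for $a\to0$ the functions $u+ag$ come from arcs in $\cS$ converging to the given arc.

Let $\sP'$ be the positive part of the class at $p$ of such an arc. The point $\xi$ is bad on the new surface, so $\sP'\ne0$. Normality gives $F_c(p,x)\ne0$ for all $c\in\Sigma$, so $\sP'\cdot D=0$ by Lemma \ref{leading}. The image of $\Phi$ on the Looijenga pair of the new arc is nef and has positive degree on $D$. By the Hodge index theorem it is positive on $\sP'$. Hence $\psi^\Phi(p)=0$ for the new arcs. Passing to the limit gives a contradiction.
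\end{proof}

\subsection{Counting crepant divisors}

\begin{proposition}\label{count}
If $\sP$ is big or elliptic, then the number of integral lc places centred at the origin is $h^0(\beta-D)$.
\end{proposition}
\begin{proof}
We use the valuation $\ord_p$ and the bound $\beta$. If $\sP$ is big, take a path $B_\tau$ for $\beta$ from Lemma \ref{path}. If $\sP$ is elliptic, represent it by a multiple of the fibre containing $D$. Let $B_1$ be the part of this divisor supported on $D$, and put $B_\tau=\tau B_1$.

Up to extension of scalars, $\fX_{B_\tau}$ is a completed chart of a weighted blow-up of the origin. It is log crepant, since the generator of the dualizing sheaf does not change. Define the \emph{level} of a place $v$ centred at the origin to be the largest $\tau\in(0,1]$ such that $v(\vartheta_c)\ge r_c(\tau)$ for all $c$. The lc places of level $\tau<1$ are those of $\fX_{B_\tau}$ that are not centred at the origin of its reduction. The lc places of level $1$ are all those of $\fX_{B_1}$.

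Filter $H^0(\beta-D)$ by the subspaces
\[
V_\tau=H^0(\beta-\lceil B_\tau\rceil)\ \supseteq\ V_\tau^+=H^0(\beta-\lfloor B_\tau\rfloor-D)\qquad(0<\tau\le1).
\]
We show that $V_1^+=0$ and that there are exactly $\dim V_\tau/V_\tau^+$ integral lc places of level $\tau$.

\emph{Case 1: $\sP$ is big and $\tau<1$.} Write $\beta-B_\tau=\sP_\tau+\sN_\tau$, $r_c=r_c(\tau)$ and $h_c=\sP_\tau\cdot D_c$. By Lemma \ref{leading}, the rescaled function $F_c$ has Gauss valuation $h_c$. The reduction is the vertex, so $h_c>0$.

By \eqref{eq:chart}, the lc places of level $\tau$ form a cycle of segments, one for each $c\in\Sigma$. Let $c^\pm$ be the neighbours of $c$. The segment of $c$ consists of the monomial valuations in the original chart coordinates with
\[
v(x)=r_c,\quad v(y)\ge r_{c^-},\quad v(y')\ge r_{c^+},\quad v(y)+v(y')=h_c+r_{c^-}+r_{c^+}.
\]
These coordinates are defined over $\Bbbk((u-p))$. So the place is integral exactly when $v(x)$ and $v(y)$ are integers. If $r_c\in\ZZ$, then $v(y)+v(y')\in\ZZ$, and the segment has $d_c+1$ integral places, where
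\[
d_c=h_c+r_{c^-}+r_{c^+}-\lceil r_{c^-}\rceil-\lceil r_{c^+}\rceil.
\]
Let $D_\tau$ be the union of the $D_c$ with $r_c\in\ZZ$. The number of integral places of level $\tau$ is
\begin{equation}\label{eq:count}
\sum_{D_c\subset D_\tau}(d_c+1)-\#\{\text{nodes of }D_\tau\}.
\end{equation}

Put $L=\beta-\lceil B_\tau\rceil-\lfloor\sN_\tau\rfloor$. The divisor $\sN_\tau$ is fixed, so $H^0(L)=V_\tau$ and $H^0(L-D_\tau)=V_\tau^+$. We have
\[
L-D_\tau\equiv K_Y+\sP_\tau+\{B_\tau\}+\{\sN_\tau\},
\]
and Kawamata--Viehweg vanishing gives $V_\tau/V_\tau^+=H^0(D_\tau,L)$.

For $D_c\subset D_\tau$ we have $L\cdot D_c=d_c+\{\sN_\tau\}\cdot D_c$. At most one component of $\sN_\tau$ meets $D_c$, so the last summand lies in $[0,1)$. It is an integer, and hence $L\cdot D_c=d_c$. Moreover $d_c\ge-1$, with equality only on isolated components of $D_\tau$, and all $d_c$ are positive if $D_\tau=D$. So $H^1(D_\tau,L)=0$, and $h^0(D_\tau,L)$ equals \eqref{eq:count}.

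\emph{Case 2: $\tau=1$, or $\sP$ is elliptic.} We claim that the generic point of the reduction gives the only lc place of level $\tau$. For big $\sP$ this is Lemma \ref{models}(2).

Let $\sP$ be elliptic and $\tau<1$. The reduction involves only classes orthogonal to both $\beta$ and $\beta-B_1$. It is therefore positively graded by $\deg\vartheta_c=r_c(1)$. As a surface over $\Bbbk$ it comes from a substitution bounded by $\lambda_p$, and its functions $F_c$ are nonzero by Lemma \ref{leading}. Apply Lemma \ref{models}(1) over $\Bbbk$. A singular curve would pass through the origin, so it would meet the locus of points that do not reduce to the origin of the vertex. There the charts \eqref{eq:chart} have isolated singularities. So the surface is normal, and by the grading it is smooth away from its origin. This proves the claim for $\tau<1$.

The reduction for $\tau=1$ is a filtered deformation of this graded surface, so it is normal and irreducible. Its substitution is the leading coefficient of $\psi^\gamma$ at $p$ if $(\beta-B_1)\cdot\gamma=0$, and is zero otherwise. After multiplication by $t^{nB_1\cdot\gamma}$, it satisfies Lemma \ref{nobad} with $\sN_0\equiv\beta-B_1$ and $\lambda=\lambda_p+(n-1)\beta$. As $n$ grows, the corresponding domains exhaust the surface. So it has no bad point, and the claim follows.

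The theta basis is orthogonal for this unique place. Its value group is therefore generated by $1$ and the $r_c(\tau)$, and it is integral exactly when $B_\tau$ is integral.

On the other side, the class $\beta-B_1$ has a unique effective representative, which is interior. So $V_1^+=0$, $\dim V_1\le1$, and $V_1=0$ unless $B_1$ is integral. In the elliptic case, every member of $|\beta|$ is the sum of $\sN$ and rational multiples of fibres, so its part on $D$ is some $B_\tau$. The ratio of two sections is a function on the base of the fibration. Hence again $\dim V_\tau/V_\tau^+\le1$, and the quotient vanishes unless $B_\tau$ is integral. If $B_\tau$ is integral, Proposition \ref{marked} for $\beta-B_\tau$ shows that the quotient is nonzero.
\end{proof}

Theorem \ref{main}(2) follows from \eqref{eq:Lp} and Propositions \ref{locate} and \ref{count}.

\section{The miniversal components}\label{sec:comp}

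\begin{proof}[Proof of Corollary \ref{cor:comp}]
If a nonmonomial $f_i$ in \eqref{eq:div} is not atomic, we can replace it by a polynomial with more mutations, or by the factors of a reducible polynomial with at least as many. This preserves \eqref{eq:div}. The process ends, because marked polynomials with a given polygon have finitely many types. So atomic polynomials suffice.

Group together the $f_i$ of each type, and replace their numbers $p_i$ by the monic polynomial with these roots. Then \eqref{eq:param} defines a finite map $\nu$ from an affine space onto a closed subset of $Z_P$. At a general point of its source the $p_i$ are distinct and no $g_{c,k}$ vanishes at them.

Suppose that the image of this point also satisfies \eqref{eq:div} for atomic polynomials $f'_j$ and numbers $p'_j$. The product of the $f'_j$ with $p'_j=p_i$ has, up to translation, the polygon of $f_i$ and at least its mutations. Since $f_i$ is atomic, this product has a single factor, of the same type. Hence $\nu$ is birational onto its image, and no image contains another.

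The images are therefore the components of $Z_P$, and the maps $\nu$ are their normalizations. Since $\nu^{-1}(0)=\{0\}$, they remain irreducible after completion. A component is smooth exactly when $\nu$ is an immersion at $0$. The differential there is injective on the $g_{c,k}$, and it sees the monic polynomials only through the $\psi_{c,0}$. Taking logarithmic derivatives gives the stated criterion.
\end{proof}

\begin{example}\label{ex:hex}
Let $P$ be the Newton polygon of
\[
f_a=a+x+y+xy+x^{-1}+y^{-1}+x^{-1}y^{-1}.
\]
All $f_a$ have the same mutations and are maximally mutable. The polynomial $f_2$ has three factors, $f_3$ has two, and the general $f_a$ is irreducible. This gives three deformation equivalence classes in the sense of \cite[\S8]{Fil25}, but there are only two components \cite{Alt97}. The irreducible class is not atomic.

For the polygon $2P$, the five factors of $f_2f_3$ are atomic, and their polygons are linearly dependent. Their component is therefore not normal. It is a smoothing component, since it contains Altmann's family for a decomposition into unit segments and standard triangles. So smoothing components need not be smooth, contrary to the strong form of Conjecture B in \cite{CFP22}.
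\end{example}

\begin{example}
Let $P$ have vertices $(0,0)$, $(4,0)$, $(0,5)$, and consider the polynomial
\begin{multline*}
f=(1+x)^4+y(5-15x^2-10x^3)+y^2(10-12x-22x^2)\\+y^3(10-8x)+5y^4+y^5
\end{multline*}
from \cite[\S7]{Fil25}, which is not $0$-mutable. It is mutable for the affine functions with coefficient vectors $(0,-1,3)$ and $(-2,0,4)$. A polynomial supported in the interior of $P$ with these two mutations is a multiple of
\[
xy(1+x)^2+2xy^2(1+x)+xy^3=xy(1+x+y)^2,
\]
and this polynomial has all the mutations of $f$. By Corollary \ref{cor:Tf}, every fibre over $\CC[[\mathbf T_f]]$ with nonzero parameters has exactly one non-cDV point, and exactly one crepant divisor is centred at it.
\end{example}

\end{document}
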